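\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\intcurr}{\mathbf{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dF}{d_{\mathcal{F}}}

\begin{document}

\title[Definiteness of the Intrinsic Flat Distance]{A Direct Proof that\\
the Intrinsic Flat Distance Separates\\ Integral Current Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sormani and Wenger proved that two precompact integral current spaces at
intrinsic flat distance zero are related by a current preserving isometry.
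For compact oriented Riemannian manifolds this is an orientation preserving
isometry.

We derive their theorem directly from the axioms of a metric current, using
McShane's extension formula, one diagonal subsequence and dominated convergence.
The proof needs no compactness theorem for metric spaces or for currents and
constructs no limiting ambient space. It does not use precompactness or
rectifiability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A Brief History}

In 2000, Ambrosio and Kirchheim developed a theory of currents on complete
metric spaces \cite{AK}. Sormani and Wenger used it to define the intrinsic flat
distance, $\dF$, in the manner of the Gromov-Hausdorff distance: two spaces
carrying integral currents are placed isometrically in a third, and the flat
distance between the currents is made as small as possible \cite{SW}. Their main
theorem says that $\dF$ really is a distance. It vanishes on a pair of precompact
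integral current spaces only if an isometry carries one current to the other
\cite[Theorem 3.27]{SW}.

The difficulty is that $\dF=0$ provides only a sequence of unrelated ambient
spaces, $Z_n$. Sormani and Wenger overcome this by showing that the infimum
defining $\dF$ is attained \cite[Theorem 3.23]{SW}. They first bound the diameters
of the $Z_n$. Gromov's compactness theorem and Isbell's injective envelope then
allow them to map every $Z_n$ into one compact space. There they take limits of
the embeddings by the Arzel\`a-Ascoli theorem, and limits of the fillings by the
compactness and closure theorems of Ambrosio-Kirchheim.

Wenger showed that precompactness is unnecessary \cite[Theorems 1.3 and 6.1]{W}.
Lang and Wenger adapted his argument to pointed, locally integral currents
\cite{LW}, and Takeuchi deduced from their result that his pointed intrinsic flat
distance is definite \cite{T}. This second approach also moves the whole sequence
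into one auxiliary space in which the embeddings have limits, now by an extension
of Gromov's embedding theorem. The isometry is found by comparing supports in
that space.

\subsection{An Overview}

In this paper we leave the spaces $Z_n$ as they are and find the isometry one
point at a time. We prove the following, with terminology reviewed in
Section~\ref{sect-review}.

\begin{thm}[Sormani-Wenger, Wenger]\label{thm-main}
Two $m$ dimensional integral current spaces, $M$ and $N$, satisfy $\dF(M,N)=0$ if
and only if there is a current preserving isometry from $M$ to $N$. Once such
spaces are identified, $\dF$ is a distance on the class of all $m$ dimensional
integral current spaces, and in particular on the precompact ones.
\end{thm}

The idea is as follows. Along a subsequence, the distance in $Z_n$ from $x\in M$
to $y\in N$ has a limit, $\rho(x,y)$. If $\rho(x,\cdot)$ were bounded away from
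zero, a small bump function centered at $x$ would tend to zero at every point of
$N$. By dominated convergence the current of $N$ would not detect this bump in the
limit, although the current of $M$ does. This contradiction yields a point $F(x)$
with $\rho(x,F(x))=0$. The triangle inequality makes $F$ an isometry, and the
continuity axiom for currents makes it current preserving.

This argument is carried out in Section~\ref{sect-distance}
[Proposition~\ref{prop-key}]. That section also contains the triangle inequality
for $\dF$ [Proposition~\ref{prop-triangle}] and the statement for Riemannian
manifolds [Corollary~\ref{cor-riem}]. Two examples are given in the Appendix. We
neither use nor reprove the attainment of the infimum when $\dF(M,N)>0$.

\subsection{Recommended Reading and Sources}

The first four sections of \cite{AK} contain all the background on currents that
is needed here. Several of our steps have precedents. Taking a diagonal limit
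along a sequence of metrics on a disjoint union is a textbook way to show that
the Gromov-Hausdorff distance is definite; see the chapter on convergence in
\cite{P}. Within a fixed ambient space, Wenger uses localized test functions to
approximate points in the support of a weak limit \cite[Proposition 2.2]{W}, and
Step 1 below is a relative of that argument. Step 3 is the usual joint continuity
of a current in its arguments (cf.\ \cite[Theorem 3.5]{AK} and
\cite[Remark 3.11]{SW}). The gluing proof of the triangle inequality is that of
\cite[Theorem 3.2]{SW} and is included for completeness. Our contribution is the
observation that, after passing to the pointwise limit $\rho$, these elementary
arguments can be run in the varying spaces $Z_n$ and suffice to prove the theorem.

\section{Reviewing Current Spaces}\label{sect-review}

This section collects definitions and contains nothing new.
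Subsection~\ref{subsect-currents} follows \cite{AK} and
Subsection~\ref{subsect-spaces} follows \cite{SW}. Throughout, an
\emph{isometric embedding} is a distance preserving map and an \emph{isometry} is
a distance preserving bijection.

\subsection{Currents on Metric Spaces}\label{subsect-currents}

Let $Z$ be a complete metric space. We write $\D^m(Z)$ for the set of tuples
$\omega=(f,\pi)=(f,\pi_1,\dots,\pi_m)$ of real Lipschitz functions on $Z$ with $f$
bounded. The \emph{size} of such a tuple is
\[
|\omega|:=\max\{\sup|f|,\ \Lip(f),\ \Lip(\pi_1),\dots,\Lip(\pi_m)\}.
\]

\begin{rmrk}[McShane \cite{Mc}]\label{rmrk-extend}
A tuple on a nonempty subset $A\subset Z$ extends to a tuple of the same size on
$Z$. One extends each entry $g$ by $z\mapsto\inf_{a\in A}(g(a)+\Lip(g)\,d(a,z))$
and then truncates the first entry at $\pm\sup_A|f|$.
\end{rmrk}

\begin{defn}[Ambrosio-Kirchheim]
An $m$ dimensional \textbf{current}, $T\in\mass_m(Z)$, is a multilinear functional
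on $\D^m(Z)$ satisfying three axioms.
\begin{enumerate}
\item[(i)] \emph{Locality:} $T(f,\pi)=0$ if some $\pi_i$ is constant on a
neighborhood of $\{f\ne0\}$.
\item[(ii)] \emph{Continuity:} $T(f,\pi^n)\to T(f,\pi)$ if $\pi^n\to\pi$ pointwise
with uniformly bounded Lipschitz constants.
\item[(iii)] \emph{Finite mass:} for some finite Borel measure $\mu$ and all
$(f,\pi)$,
\begin{equation}\label{eqn-mass}
|T(f,\pi)|\le\prod_{i=1}^m\Lip(\pi_i)\int_Z|f|\,d\mu .
\end{equation}
\end{enumerate}
The least $\mu$ satisfying (\ref{eqn-mass}) is denoted $\|T\|$, and the
\textbf{mass} of $T$ is $\mass(T)=\|T\|(Z)$. The \textbf{support}, $\spt T$, is
the closed set of all $z$ such that $\|T\|(B(z,r))>0$ for every $r>0$.
\end{defn}

\begin{rmrk}\label{rmrk-separable}
The support is separable. Indeed, a finite measure admits only countably many
disjoint balls of positive measure. So a maximal $1/k$-separated subset of
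$\spt T$ is countable for each $k$, and the union of these subsets is dense.
\end{rmrk}

The \textbf{boundary} of $V\in\mass_{m+1}(Z)$ and the \textbf{push forward} of
$T\in\mass_m(Z)$ under a Lipschitz map $\varphi$ are the functionals
\[
\partial V(f,\pi):=V(1,f,\pi)
\qquad\text{and}\qquad
\varphi_\#T(f,\pi):=T(f\circ\varphi,\pi\circ\varphi).
\]
It follows from the definitions that $\partial\varphi_\#=\varphi_\#\partial$, that
mass is subadditive, and that
\begin{equation}\label{eqn-push}
\|\varphi_\#T\|\le\varphi_\#\|T\|\qquad\text{when }\Lip(\varphi)\le1 .
\end{equation}

The \textbf{integral currents}, $\intcurr_m(Z)$, are the integer rectifiable
currents whose boundary has finite mass \cite[Definition 4.2]{AK}. We need to know
only that they form a subgroup of $\mass_m(Z)$ and that Lipschitz maps push them
forward to integral currents.

\subsection{Integral Current Spaces and the Intrinsic Flat Distance}
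\label{subsect-spaces}

\begin{defn}[Sormani-Wenger]
An $m$ dimensional \textbf{integral current space}, $M=(X,d_X,T)$, is a metric
space together with a current $T\in\intcurr_m(\bar X)$ on its completion such that
$X$ equals
\[
\set(T):=\Big\{x\in\bar X:\ \liminf_{r\to0}r^{-m}\|T\|(B(x,r))>0\Big\}.
\]
It is \textbf{precompact} if $\bar X$ is compact. The zero space, $\mathbf 0$, has
$X=\emptyset$ and $T=0$. A \textbf{current preserving isometry} from $M$ to
$N=(Y,d_Y,S)$ is an isometry from $X$ to $Y$ whose extension to the completions
pushes $T$ forward to $S$.
\end{defn}

\begin{defn}[Sormani-Wenger]
The \textbf{intrinsic flat distance}, $\dF(M,N)$, is the infimum of
$\mass(U)+\mass(V)$ over all nonempty complete metric spaces $Z$, isometric
embeddings $\varphi:\bar X\to Z$ and $\psi:\bar Y\to Z$, and currents
$U\in\intcurr_m(Z)$ and $V\in\intcurr_{m+1}(Z)$ such that
\[
\varphi_\#T-\psi_\#S=U+\partial V .
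\]
\end{defn}

\section{The Intrinsic Flat Distance is a Distance}\label{sect-distance}

In this section we prove Theorem~\ref{thm-main}. The symmetry of $\dF$ is seen by
changing the signs of $U$ and $V$. Subsection~\ref{subsect-triangle} treats the
triangle inequality and finiteness. Subsection~\ref{subsect-key}, which is
independent of it, contains the main argument. In
Subsection~\ref{subsect-conclude} we conclude the proof and specialize to
manifolds.

\subsection{The Triangle Inequality}\label{subsect-triangle}

\begin{prop}[Sormani-Wenger]\label{prop-triangle}
Any three $m$ dimensional integral current spaces satisfy
\[
\dF(M_1,M_2)\le\dF(M_1,N)+\dF(M_2,N).
\]
Moreover $\dF$ is always finite.
\end{prop}

\begin{proof}
Write $M_i=(X_i,d_{X_i},T_i)$ and $N=(Y,d_Y,S)$. For $i=1,2$ consider any
competitor $\varphi_{i\#}T_i-\psi_{i\#}S=U_i+\partial V_i$ for $\dF(M_i,N)$, in a
space $Z_i$. Extend the two metrics to the usual gluing pseudometric on
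$Z_1\sqcup Z_2$:
\[
d(z_1,z_2):=\inf_{y\in\bar Y}
\big(d_{Z_1}(z_1,\psi_1(y))+d_{Z_2}(\psi_2(y),z_2)\big).
\]
If $N=\mathbf 0$, glue at one arbitrary point of each $Z_i$ instead. After
identifying points at distance zero and completing, we have isometric embeddings
$\iota_i:Z_i\to Z$ with $\iota_{1\#}\psi_{1\#}S=\iota_{2\#}\psi_{2\#}S$. Hence
\[
\iota_{1\#}\varphi_{1\#}T_1-\iota_{2\#}\varphi_{2\#}T_2
=(\iota_{1\#}U_1-\iota_{2\#}U_2)+\partial(\iota_{1\#}V_1-\iota_{2\#}V_2).
\]
By (\ref{eqn-push}), $\dF(M_1,M_2)\le\sum_i(\mass(U_i)+\mass(V_i))$, and we take
the infimum. Finiteness follows by choosing $N=\mathbf 0$, because $U=T_i$ and
$V=0$ give $\dF(M_i,\mathbf 0)\le\mass(T_i)$.
\end{proof}

\subsection{Constructing the Isometry}\label{subsect-key}

None of the currents in the following proposition need be integral.

\begin{prop}\label{prop-key}
Let $X$ and $Y$ be complete metric spaces, and let $T\in\mass_m(X)$ and
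$S\in\mass_m(Y)$ have $\spt T=X$ and $\spt S=Y$. Suppose there are complete metric
spaces $(Z_n,d_n)$, isometric embeddings $\varphi_n:X\to Z_n$ and
$\psi_n:Y\to Z_n$, and currents $U_n\in\mass_m(Z_n)$ and $V_n\in\mass_{m+1}(Z_n)$
with
\[
\varphi_{n\#}T-\psi_{n\#}S=U_n+\partial V_n
\qquad\text{and}\qquad
\mass(U_n)+\mass(V_n)\to0 .
\]
Then there is an isometry $F:X\to Y$ with $F_\#T=S$. Along a subsequence,
$d_n(\varphi_n(x),\psi_n(F(x)))\to0$ for every $x\in X$.
\end{prop}

\begin{proof}
We view $X$ and $Y$ as subsets of each $Z_n$, so that $T$ and $S$ act on tuples on
$Z_n$ by restriction. If $\omega_n\in\D^m(Z_n)$ have size at most $L$, then
(\ref{eqn-mass}), applied to $U_n$ and $V_n$, gives
\begin{equation}\label{eqn-close}
|T(\omega_n)-S(\omega_n)|\le L^{m+1}\big(\mass(U_n)+\mass(V_n)\big)\to0 .
\end{equation}

The space $X\times Y$ is separable [Remark~\ref{rmrk-separable}]. We pass to a
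diagonal subsequence along which $d_n(x,y)$ converges in $[0,\infty]$ on a
countable dense set of pairs. Since
$|d_n(x,y)-d_n(x',y')|\le d_X(x,x')+d_Y(y,y')$, the limit
\[
\rho(x,y):=\lim_{n\to\infty}d_n(x,y)\in[0,\infty]
\]
then exists for all $x\in X$ and $y\in Y$.

\medskip
\noindent\emph{Step 1: every $x\in X$ has $\inf_{y\in Y}\rho(x,y)=0$.}

Suppose instead that $\rho(x,y)\ge2r>0$ for all $y\in Y$. Fix a Lipschitz function
$h:[0,\infty)\to[0,1]$ which is $1$ on $[0,r]$ and $0$ on $[2r,\infty)$, and let
$\chi_n:=h(d_n(x,\cdot))$ on $Z_n$. The restriction of $\chi_n$ to $X$ is a
function $\chi$ that does not depend on $n$, while $\chi_n\to0$ pointwise on $Y$.

Take any $(f,\pi)\in\D^m(X)$, of size $L$, and extend it to tuples $(f_n,\pi^n)$
of size $L$ on $Z_n$ [Remark~\ref{rmrk-extend}]. The tuples $(\chi_nf_n,\pi^n)$
have size at most $L(1+\Lip(h))$. By (\ref{eqn-close}), (\ref{eqn-mass}) and
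dominated convergence,
\[
|T(\chi f,\pi)|=\lim_{n\to\infty}|S(\chi_nf_n,\pi^n)|
\le\lim_{n\to\infty}L^{m+1}\int_Y\chi_n\,d\|S\|=0 .
\]
Thus $T(f,\pi)=T((1-\chi)f,\pi)$ for every tuple, and so (\ref{eqn-mass}) holds
with $\mu=(1-\chi)\|T\|$. The minimality of $\|T\|$ forces $\|T\|(B(x,r))=0$,
contradicting $x\in\spt T$.

This step and its symmetric counterpart show in particular that $X$ and $Y$ are
both empty or both nonempty. We may assume the latter.

\medskip
\noindent\emph{Step 2: there is an isometry $F:X\to Y$ with $\rho(x,F(x))=0$ for
all $x$.}

Given $x$, choose $y_k\in Y$ with $\rho(x,y_k)\to0$. The triangle inequality in
$Z_n$ yields
\begin{equation}\label{eqn-cauchy}
d_Y(y,y')\le\rho(x,y)+\rho(x,y')\qquad\text{for all }y,y'\in Y,
\end{equation}
so $(y_k)$ is Cauchy. Its limit, $F(x)$, satisfies
$\rho(x,F(x))\le\rho(x,y_k)+d_Y(y_k,F(x))\to0$. The map $F$ preserves distances,
because
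\[
|d_X(x,x')-d_Y(F(x),F(x'))|\le d_n(x,F(x))+d_n(x',F(x'))\to0 .
\]
Exchanging the roles of $X$ and $Y$, we find for each $y\in Y$ a point $x\in X$
with $\rho(x,y)=0$. Then $y=F(x)$ by (\ref{eqn-cauchy}), so $F$ is onto.

\medskip
\noindent\emph{Step 3: $F_\#T=S$.}

Take any $(f,\pi)\in\D^m(Y)$, of size $L$, and extend it to tuples $(f_n,\pi^n)$
of size $L$ on $Z_n$. For $x\in X$ we have
\[
|f_n(x)-f(F(x))|=|f_n(x)-f_n(F(x))|\le L\,d_n(x,F(x))\to0 ,
\]
and in the same way $\pi^n\to\pi\circ F$ pointwise on $X$. Now write
\[
T(f_n,\pi^n)=T(f_n-f\circ F,\pi^n)+T(f\circ F,\pi^n).
\]
The first term on the right is at most $L^m\int_X|f_n-f\circ F|\,d\|T\|$ in
absolute value, so it tends to $0$ by dominated convergence. The second tends to
$T(f\circ F,\pi\circ F)$ by the continuity axiom. Since $S(f_n,\pi^n)=S(f,\pi)$
for every $n$, (\ref{eqn-close}) gives $S(f,\pi)=T(f\circ F,\pi\circ F)$.
\end{proof}

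\subsection{Current Preserving Isometries}\label{subsect-conclude}

We can now complete the proof of Theorem~\ref{thm-main}.

\begin{proof}
Let $M=(X,d_X,T)$ and $N=(Y,d_Y,S)$ have $\dF(M,N)=0$. The closed set $\spt T$
contains $\set(T)=X$, so $\spt T=\bar X$. Likewise $\spt S=\bar Y$.
Proposition~\ref{prop-key} therefore provides an isometry $F:\bar X\to\bar Y$ with
$F_\#T=S$. Applying (\ref{eqn-push}) to $F$ and to $F^{-1}$, we get
$F_\#\|T\|=\|S\|$. So
\[
\|S\|(B(F(x),r))=\|T\|(B(x,r))\qquad\text{for all }x\in\bar X\text{ and }r>0 .
\]
Hence $F$ maps $X=\set(T)$ onto $Y=\set(S)$, and its restriction to $X$ is a
current preserving isometry.

Conversely, given a current preserving isometry, we take $Z=\bar Y$, let $\varphi$
be its extension and $\psi$ the identity, and set $U=0$ and $V=0$. This shows
$\dF(M,N)=0$. (If both spaces are $\mathbf 0$, any $Z$ will do.) Together with
symmetry and Proposition~\ref{prop-triangle}, this proves that $\dF$ is a
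distance.
\end{proof}

A connected oriented Riemannian manifold $M^m$ of finite volume, possibly with
boundary, carries its length distance and the current
\[
[M](f,\pi):=\int_Mf\,d\pi_1\wedge\dots\wedge d\pi_m .
\]
These make $M$ an integral current space whenever $M$ is compact.

\begin{cor}[Sormani-Wenger]\label{cor-riem}
Let $M^m$ and $N^m$ be connected oriented Riemannian manifolds, possibly with
boundary. Assume they are compact or, more generally, that they are integral
current spaces in the way just described. Then $\dF(M,N)=0$ if and only if there
is an orientation preserving isometry from $M$ to $N$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-main}, it suffices to show that an isometry $F:M\to N$
preserves the current exactly when it preserves the orientation. Being a
homeomorphism, $F$ maps interior onto interior. It preserves lengths of curves,
and hence the length distances of the interiors. A distance preserving bijection
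between connected Riemannian manifolds without boundary is a smooth Riemannian
isometry \cite{MS}. So $F$ is a diffeomorphism between the connected interiors,
and it either preserves or reverses the orientation. By change of variables,
$F_\#[M]=[N]$ in the first case and $F_\#[M]=-[N]\ne[N]$ in the second.
\end{proof}

\appendix
\section{Examples}

These two examples concern the last assertion of Proposition~\ref{prop-key}. The
first shows that a subsequence is needed. The second shows that the convergence
may be only pointwise.

\begin{example}
Let $X=Y=Z_n$ be the unit circle and let $T=S$ be its standard current. Take
$\psi_n$ to be the identity and $\varphi_n$ to be the rotation by $n$ half turns.
Then $U_n=0$ and $V_n=0$ are admissible. The isometry $F$ is the identity along
the even indices and the half turn along the odd ones.
\end{example}

\begin{example}
For $k\ge1$, let $C_k\subset\R^2$ be the circle of length $2^{-k}$ centered at
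$(k,0)$. Let $X=Y=\bigcup_kC_k$ with the Euclidean distance, and let $T=S$ be
counterclockwise integration over all the circles. Form $Z_n$ by gluing $X$ to $Y$
along $C_1\cup\dots\cup C_n$. The difference of the two currents in $Z_n$ has mass
at most $2^{1-n}$, and $F$ is the identity. For $k>n$, however, the two copies of
a point of $C_k$ are at distance at least $2(k-n-1)$ in $Z_n$. Thus
$\sup_xd_n(\varphi_n(x),\psi_n(F(x)))=\infty$ for every $n$.
\end{example}

\end{document}
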